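# Fluctuation and wandering exponents for the heat equation driven by fractional white noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time fluctuations of the Feynman–Kac solution $u$ of the stochastic heat equation on $\mathbb R^d$ with a multiplicative noise that is fractional in both time and space. Assume that the Hurst parameters satisfy $H=H_0+\dots+H_d-d>1/2$. For almost every slope of the initial height whose coordinates are large enough, $\log u$ is the sum of a linear function, a fractional Brownian motion of index $H$, and a remainder whose fluctuation exponent is exactly $(1+2H)/(5-2H)$. The associated directed polymer has wandering exponent exactly $3/(5-2H)$. These results hold in every dimension, without integrability, shear invariance or any hypothesis on the limit shape. At slope zero we prove that the polymer is superdiffusive.

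## 1. Introduction

We study the stochastic heat equation on $\mathbb R^d$

$$\frac{\partial u}{\partial t}=\frac12\Delta u+u\dot W,\qquad u(0,x)=f(x),\tag{1.1}$$

where $\dot W=\partial^{d+1}W/\partial t\,\partial x_1\cdots\partial x_d$ and $W$ is a fractional Brownian sheet with Hurst parameters $H_0,H_1,\dots,H_d\in(\frac12,1)$. Hu, Nualart and Song [12] proved that if

$$2H_0+H_1+\dots+H_d>d+1\tag{1.2}$$

and $f$ is bounded and measurable, then a weak Stratonovich solution is given by the Feynman–Kac formula

$$u(t,x)=E^B\Big[f(x+B_t)\exp\Big(\int_0^t\dot W(t-s,x+B_s)\,ds\Big)\Big].\tag{1.3}$$

For unbounded $f\ge0$ we take (1.3) as the definition of $u$. The function $\log u$ is the Hopf–Cole solution of the KPZ equation with fractional noise. Dividing the integrand in (1.3) by $u(t,x)$ gives a random probability measure $\mu_{t,x}$ on paths, the directed polymer. The basic questions about this model concern the size and the law of the fluctuations of $\log u$, and the distance over which the polymer wanders.

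This paper answers these questions, at generic large slopes, when

$$H:=H_0+H_1+\dots+H_d-d>\tfrac12 .\tag{1.4}$$

This is exactly the condition under which $\dot W$ can be integrated along a straight line in a generic direction. It implies (1.2). Take $f(x)=e^{b\cdot x}$, so that the initial height is a plane of slope $b$. Then $t^{-1}\log u(t,0)$ converges to a convex function $\lambda(b)$. Put $v=\nabla\lambda(b)$ and

$$\xi=\frac{3}{5-2H},\qquad \chi=\frac{1+2H}{5-2H}.\tag{1.5}$$

Our main result, Theorem 6.1, provides a constant $b_0$ such that, for almost every $b$ with $\min_i|b_i|>b_0$,

$$\log u(t,-vt)=(\lambda(b)-b\cdot v)\,t+\int_0^t\dot W(s,-vs)\,ds+\mathcal R_t,\tag{1.6}$$

where

$$|\mathcal R_t|\le t^{\chi+o(1)},\qquad \operatorname{Var}\mathcal R_t=t^{2\chi+o(1)},\qquad \sup_{s\le t}|B_s-vs|=t^{\xi+o(1)}\ \text{ under }\mu_{t,-vt}.$$

The integral in (1.6) is a multiple of a fractional Brownian motion of index $H$, and $H>\chi$. Hence $\log u$ satisfies a central limit theorem on the scale $t^H$. The KPZ relation $\chi=2\xi-1$ holds for the remainder, although it fails for $\log u$ itself. When $d=1$ the same conclusions hold for bounded, compactly supported initial data.

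The exponents have a simple explanation. The integrals of $\dot W$ along two parallel moving lines at distance $L$ differ by about $t^{1/2}L^{H-1/2}$. If a displacement $L$ costs $L^2/t$, balancing the two terms gives (1.5). There are two obstacles to a proof. First, correlation in time destroys the invariance of the noise under shears, so the cost $L^2/t$ is not known. It is a statement about the curvature of $\lambda$. Second, a path that stops for a time $\tau$ feels fluctuations of order $\tau^{H_0}$, which is much larger than $\tau^H$. The concentration of $\log u$ and the geometry of the polymer must therefore be controlled together.

In Section 3 we construct $\lambda$ and deal with the first obstacle. Alexandrov's theorem bounds the Hessian of $\lambda$ from above at almost every slope. The self-similarity of the noise, combined with convexity in the noise intensity, shows that the Hessian does not vanish.

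The second obstacle is treated in Section 4. We sort paths by the distance of their occupation measure from that of a straight line, in the norm of the noise. Gaussian concentration then yields an inequality in which this distance bounds itself. The argument uses stationarity but no independence, and its iteration gives the upper bounds. In Section 5 we obtain the matching lower bound by estimating the cost of confining the polymer to a tube. The results are transferred to $u$ in Section 6.

We do not determine the exponents for small slopes, or when $H\le\frac12$. For $b=0$ we show in Section 7 that the wandering exponent is at least $H_0/(d+1-H_1-\dots-H_d)$. This number exceeds $\frac12$ precisely when (1.2) holds. Four technical lemmas are collected in the Appendix.

We end with some comments on earlier work. For noise that is fractional in time, the long-time results we know concern the moments of $u$ [7, 11] and, for noise that is a function of the space variable, almost sure growth [20]. See [6] for spatial asymptotics and [19] for a recent account of the field. We know of no earlier theorem that identifies a fluctuation or wandering exponent for such noise. In physics the problem goes back to Medina, Hwa, Kardar and Zhang [16]. The exponents predicted there and in [10, 13, 18] come from various approximation schemes and concern the slope $b=0$.

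More is known when the noise is white in time. The exponents $1/3$ and $2/3$ were proved for space–time white noise in [2], and superdiffusivity for spatially correlated noise in [3, 15]. The result closest to ours is due to Dembin, Elboim and Peled [8]. They consider ground states in a potential that is independent at different times and is a fractional Brownian field of index $\kappa$ in space. They obtain the exponents $3/(4-2\kappa)$ and $(1+\kappa)/(2-\kappa)$, which agree with (1.5) for $\kappa=H-\frac12$. Their proof rests on an exact shear identity. Our model has no such identity, and the fractional potential appears only as an effective description along moving paths.

We borrow several ideas from first-passage percolation and polymer theory. The use of curvature to bound wandering comes from Newman and Piza [17]. The passage from concentration to a rate of convergence for the mean goes back to Kesten [14] and Alexander [1]. The gain from choosing between parallel tubes is used by Lacoin [15] and Chatterjee [5], and Section 7 adapts the argument of [15].

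## 2. Preliminaries

Put $\alpha_i=2-2H_i$ for $0\le i\le d$, and $\alpha=\alpha_1+\dots+\alpha_d$. Condition (1.2) reads $\alpha_0+\alpha/2<1$ and is assumed throughout. We define the noise on all of $\mathbb R\times\mathbb R^d$, with covariance

$$Q(t,x)=c_H|t|^{-\alpha_0}\prod_{i=1}^d|x_i|^{-\alpha_i},\qquad c_H=\prod_{i=0}^dH_i(2H_i-1).$$

Its law is invariant under translations and time reversal. We regard $W$ as an isonormal process on the Hilbert space $\mathcal H$ associated with $Q$. This space contains the finite measures of finite energy, and for these

$$\langle m,m'\rangle=\iint Q(t-s,x-y)\,m(dt,dx)\,m'(ds,dy).$$

For a continuous path $\omega$ and an interval $I$, let $m_I(\omega)=\int_I\delta_{(s,\omega_s)}\,ds$. When this measure belongs to $\mathcal H$, put $V_I(\omega)=W(m_I(\omega))$. Expanding in a basis of $\mathcal H$ gives a version that is jointly measurable in the noise and the path. For Brownian paths, $V_{[0,t]}$ is the exponent in (1.3) after time reversal. Theorem 3.3 of [12] is equivalent to

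$$E^B\exp\big(\beta\|m_{[0,t]}(B)\|^2\big)<\infty\qquad\text{for all }\beta,t>0.\tag{2.1}$$

Here and below, $E$ is the expectation over the noise and $E^B$ the expectation over a Brownian motion from the origin. We write $E^{s,x}$ when the motion starts from $x$ at time $s$.

We use two standard Gaussian facts; see [4]. First, let $\mathsf P$ be a finite nonzero measure on paths and let $m_0\in\mathcal H$. If $\|m_I(\omega)-m_0\|\le S$ for $\mathsf P$-almost every $\omega$, then $X=\log\int e^{V_I}d\mathsf P-W(m_0)$ is $S$-Lipschitz in the Cameron–Martin directions. Therefore

$$P(|X-EX|>rS)\le2e^{-r^2/2}.\tag{2.2}$$

Second, for $g\in C_c^\infty(\mathbb R^{1+d})$ there is $h_g\in\mathcal H$ such that $\langle h_g,m\rangle=\int g\,dm$ for all finite measures $m\in\mathcal H$. Shifting $W$ by $h_g$ adds $\int_Ig(s,\omega_s)ds$ to $V_I(\omega)$. It changes the law of $W$ by at most $\|h_g\|$ in total variation.

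The letter $T$ denotes a large integer, and $m(\omega)=m_{[0,T]}(\omega)$. Positive constants $c,C$ may change from line to line. They may depend on fixed small exponents, and locally uniformly on the slope. Events indexed by $T$ hold *with overwhelming probability* (w.o.p.) if their complements have probability $O(T^{-N})$ for every $N$. For deterministic $c_T$, the Cauchy–Schwarz inequality gives

$$X_T\le c_T\text{ w.o.p. and }EX_T^2\le T^C\quad\Longrightarrow\quad EX_T\le c_T+1\text{ for large }T.\tag{2.3}$$

The second moment bounds needed for (2.3) will always follow from Lemma 2.1(i).

For $b\in\mathbb R^d$ and a Borel set $A$ of paths, define

$$Z_T(b;A)=E^B\big[e^{V_{[0,T]}(B)+b\cdot B_T}\mathbf 1_A(B)\big].$$

We omit $A$ when it is the whole space, and put $F_T(b)=\log Z_T(b)$.

For $x\in\mathbb Z^d$ let $C_x=x+[0,1)^d$. For $1\le t-s\le2$, let $\zeta_\beta(s,x;t,y)$ be the expectation of $e^{\beta V_{[s,t]}}$ under the Brownian bridge from $(s,x)$ to $(t,y)$. For lattice points $x,y$, let $\Xi(s,x;t,y)$ be the supremum of $\max(\zeta_2,\zeta_{-1})$ over $\overline C_x\times\overline C_y$. By Jensen's inequality, $\Xi^{-1}\le\zeta_1\le\Xi$ on these cubes. By Lemma A.1, each moment of $\Xi$ is bounded uniformly in $s,t,x,y$. Consequently

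$$\Xi_*=1\vee\sup_{k\in\mathbb Z_+,\ x,y\in\mathbb Z^d}\frac{\Xi(k,x;k+1,y)}{1+k+|x-bk|+|y-b(k+1)|}$$

has moments of all orders, bounded uniformly in $b$. In particular $\Xi_*\le T$ w.o.p.

Let $\rho(\omega)=\max_{k\le T}|\omega_k-bk|$, where $k$ runs over the integers, and let $\mathcal N_T=\{\rho\le T^2\}$. Let $\mathcal G_T$ be the set of $\omega\in\mathcal N_T$ such that, for each $k<T$:

- $\|m_{[k,k+1]}(\omega)\|^2\le\log^2T$;
- on $[k,k+1]$, the path stays within $\log^2T$ of its linear interpolation.

**Lemma 2.1.** *Put $\tilde Z=e^{-|b|^2T/2}Z_T(b;\cdot)$. The following hold, with constants that do not depend on $b$.*

*(i) $|\log\tilde Z(A)|\le CT\log(T\Xi_*)$ if $A$ is the whole space, or if $A=\{\omega_T\in C_y\}$ with $|y-bT|\le C'T$. The constant $C$ may depend on $C'$.*

*(ii) If $\Xi_*\le T$, then $\int_{\mathcal N_T^c}(1+\rho)\,d\tilde Z\le e^{-T^2}$.*

*(iii) If $\Xi_*\le T$, then for every measurable $U\ge0$,*

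$$\int_{\mathcal N_T\setminus\mathcal G_T}U(\omega_T)\,d\tilde Z\le e^{-(\log^2T)/3}\int_{\mathcal N_T}U(\omega_T)\,d\tilde Z .$$

*Proof.* The measure $\tilde Z$ is the law $P_b$ of Brownian motion with drift $b$, weighted by $e^{V_{[0,T]}}$. Given the positions at integer times, the weight averages to a product of $T$ factors $\zeta_1$. This product lies between $(C\Xi_*(T+\rho))^{-T}$ and $(C\Xi_*(T+\rho))^{T}$.

Under $P_b$ the variable $\rho/\sqrt T$ has Gaussian tails. Thus $\int(T+\rho)^{2T+2}dP_b\le(CT)^{2T+2}$ and $P_b(\mathcal N_T^c)\le Ce^{-cT^3}$. This gives (ii) and the upper bound in (i). The lower bound in (i) follows from Jensen's inequality, since $P_b(A)\ge e^{-CT}$ and the mean of $\rho$ given $A$ is at most $CT$.

For (iii), condition again on the positions at integer times. The bridges are then independent. An unweighted bridge violates one of the two conditions defining $\mathcal G_T$ with probability at most $Ce^{-\log^2T}$, by Lemma A.1 and the Gaussian tail of its maximum. By the Cauchy–Schwarz inequality, the weighted probability is at most $Ce^{-(\log^2T)/2}\zeta_2^{1/2}\zeta_{-1}$. On $\mathcal N_T$ this is at most $T^Ce^{-(\log^2T)/2}$. It remains to sum over the $T$ bridges. ∎

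The next lemma is a union bound in which each path is charged according to its own Lipschitz constant. Fix a deterministic $m_0\in\mathcal H$ with $\|m_0\|\le T$, and put

$$S(\omega)=\max\big(T^{1/2},\|m(\omega)-m_0\|\big).$$

By Lemma A.2, $\|m(\omega)\|\le CT^{H_0}\log T$ on $\mathcal G_T$. In particular $S\le2T$ there.

**Lemma 2.2.** *For $1\le k\le T$, let $\mathcal F_k$ be a deterministic family of at most $T^{Ck}$ sets of paths, and let $\Gamma\in\mathbb R$. Let $\mathcal P$ be the set of $\omega\in\mathcal G_T$ that belong, for some $k$, to a set $A\in\mathcal F_k$ with*

$$E\log Z_T(b;A)\le\Gamma-S(\omega)\sqrt k\,\log^2T .$$

*Then $Z_T(b;\mathcal P)\le e^{\Gamma+W(m_0)}$ w.o.p.*

*Proof.* For $s=2^jT^{1/2}\le4T$ with $j\ge 0$, and for $A\in\mathcal F_k$, put $A^s=A\cap\{S\le s\}$. By (2.2),

$$\log Z_T(b;A^s)\le W(m_0)+E\log Z_T(b;A)+s\sqrt k\log T$$

except with probability $2e^{-k(\log^2T)/2}$. So w.o.p. this holds for all $k,A,s$ at once. The set $\mathcal P$ is covered by those $A^s$ for which $E\log Z_T(b;A)\le\Gamma-\frac12s\sqrt k\log^2T$. Since $s\ge\sqrt k$, each of these has weight at most $\exp(\Gamma+W(m_0)-\frac14k\log^2T)$. Summing over $k,A,s$ proves the lemma. ∎

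## 3. The Lyapunov exponent and regular slopes

For integers $s\le t$ and $x,y\in\mathbb Z^d$, define

$$\mathcal Z(s,x;t,y)=\int_{C_x}E^{s,x'}\big[e^{V_{[s,t]}};B_t\in C_y\big]dx'.$$

Let $p_1$ be the standard Gaussian density and $p_*$ its minimum on $[-1,1]^d$. Forcing the path to be in $C_y$ at times $s-1$ and $s$ gives

$$\mathcal Z(r,x;t,y')\ge\mathcal Z(r,x;s-1,y)\,\frac{p_*}{\Xi(s-1,y;s,y)}\,\mathcal Z(s,y;t,y').\tag{3.1}$$

For $n\ge1$ put

$$\phi(n,y)=E\log\mathcal Z(0,0;n-1,y)+\log p_*-E\log\Xi(0,0;1,0).$$

This is finite if $n\ge2$ or $y=0$. By (3.1) and stationarity,

$$\phi(n+n',y+y')\ge\phi(n,y)+\phi(n',y').\tag{3.2}$$

Define

$$\lambda_n(b)=\sup_{y\in\mathbb Z^d}\frac{\phi(n,y)+b\cdot y}{n},\qquad\lambda(b)=\sup_{n\ge1}\lambda_n(b).$$

Forcing the path to be in $C_0$ at time $1$ shows that

$$E\log Z_T(b;\omega_T\in C_y)\ge\phi(T,y)+b\cdot y-|b|\sqrt d.\tag{3.3}$$

A *skeleton* $\pi$ with $k$ segments consists of integers $0=t_0<\dots<t_k=T$ and lattice points $x_j,y_j$ for $1\le j\le k$. We put $y_0=0$ and $n_j=t_j-t_{j-1}$. Let $A_\pi$ be the event that $\omega_{t_{j-1}+1}\in C_{x_j}$ and $\omega_{t_j}\in C_{y_j}$ for all $j$. At most $T^{Ck}$ of these events meet $\mathcal N_T$, and we call them the *skeleton family*.

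The kernel of the first unit step of the $j$th segment is at most $C\,\Xi\,e^{-|x_j-y_{j-1}|^2/4}$. After this bound, the rest of $Z_T(b;A_\pi)$ factorizes into terms $\mathcal Z$. Take logarithms and expectations, and use the Gaussian factor to absorb terms linear in $x_j-y_{j-1}$. We obtain

$$E\log Z_T(b;A_\pi)\le\sum_{j=1}^k\big(\phi(n_j,y_j-x_j)+b\cdot(y_j-x_j)+C\big).\tag{3.4}$$

In the same way, for any $b_1,\dots,b_k$ in a fixed bounded subset of $\mathbb R^d$,

$$E\log Z_T(b;A_\pi)\le\sum_{j=1}^k\big(n_j\lambda(b_j)-(b_j-b)\cdot(y_j-y_{j-1})+C\big).\tag{3.5}$$

Lemma 2.2 and (3.4) with $k=1$ show that, for deterministic $S_0\ge T^{1/2}$,

$$Z_T(b;\mathcal G_T\cap\{S\le S_0\})\le\exp\big(T\lambda_T(b)+W(m_0)+2S_0\log^2T\big)\quad\text{w.o.p.}\tag{3.6}$$

Let $F^y$ denote $F_T(b)$ computed with the noise translated by $(T,y)$.

**Lemma 3.1.** *Let $D\subset\{|y-bT|\le4T^2\}$. Suppose that $\Xi_*\le T$ and that $\mathcal N_{2T}\cap\{\omega_T\in D\}$ carries at least half of $Z_{2T}(b)$. Then*

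$$F_{2T}(b)\le F_T(b)+\max_yF^y+C\log T,$$

*where $y$ runs over the lattice points within distance $\sqrt d$ of $D$, and $C$ does not depend on $b$.*

*Proof.* Put $U(x)=E^{T+1,x}[\exp(V_{[T+1,2T]}+b\cdot(B_{2T}-x))]$. By the Markov property,

$$Z_{2T}(b)\le2Z_T(b)\sup_{y'\in D}\int_{|x-b(T+1)|\le4T^2}e^{|b|^2/2}p_1(x-y'-b)\,\zeta_1(T,y';T+1,x)\,U(x)\,dx.$$

Let $y$ run over the corners of the cube containing $y'$. One of them satisfies $|w-y|^2\le|w-y'|^2+d/4$, for any given $w$. Hence $p_1(x-y'-b)\le e^{d/8}\sum_yp_1(x-y-b)$. On the domain of integration, replacing $y'$ by $y$ in $\zeta_1$ costs a factor of at most $T^C$. The integral is therefore at most $T^C\sum_ye^{F^y}$. ∎

**Theorem 3.2.** *The function $\lambda$ is finite and convex, and $0\le\lambda(b)-|b|^2/2\le C$ with $C$ independent of $b$. For every $\theta\in(H_0,1)$,*

$$|F_T(b)-T\lambda(b)|\le T^\theta\quad\text{w.o.p., locally uniformly in }b.$$

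*Proof.* *Step 1.* By Lemma 2.1, w.o.p. $F_T(b)$ differs from $\log Z_T(b;\mathcal G_T)$ by at most $1$. On $\mathcal G_T$ we have $\|m(\omega)\|\le CT^{H_0}\log T$. So (2.2) and (2.3) give, uniformly in $b\in\mathbb R^d$,

$$|F_T(b)-EF_T(b)|\le T^\theta\quad\text{w.o.p.}\tag{3.7}$$

*Step 2.* Apply (3.7) to each $F^y$ in Lemma 3.1, with $D=\{|y-bT|\le4T^2\}$. By (2.3), there is $T_0$, independent of $b$, such that $EF_{2T}\le2EF_T+2T^\theta$ for $T\ge T_0$. Iterating,

$$\limsup_{j\to\infty}\frac{EF_{2^jT}(b)}{2^jT}\le\frac{EF_T(b)}T+CT^{\theta-1}.$$

On the other hand, (3.2) gives $\phi(jn+r,jy)\ge j\phi(n,y)+r\phi(1,0)$. With (3.3), this yields $\liminf_TEF_T(b)/T\ge\lambda(b)$. Hence $EF_T(b)\ge T\lambda(b)-CT^\theta$. Taking $T=T_0$ and using Lemma 2.1(i), we get $\lambda(b)\le|b|^2/2+C$.

*Step 3.* By (3.6) with $m_0=0$ and $S_0=CT^{H_0}\log T$, we have $F_T(b)\le T\lambda(b)+T^\theta$ w.o.p. Since $\theta$ is arbitrary, the constants in front of $T^\theta$ can be dropped. In particular $EF_T(b)/T\to\lambda(b)$. Jensen's inequality then gives $\lambda(b)\ge|b|^2/2$. Finally, $\lambda$ is a supremum of affine functions. ∎

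**Definition 3.3.** A slope $b$ is *regular* if there are a vector $v$ with no zero coordinate and a symmetric matrix $\Sigma$ such that

$$\lambda(b+q)=\lambda(b)+v\cdot q+\tfrac12q\cdot\Sigma q+o(|q|^2)\qquad\text{as }q\to0.$$

**Proposition 3.4.** *There is $b_0<\infty$ such that almost every $b$ with $\min_i|b_i|>b_0$ is regular. At every regular slope, $\Sigma\ne0$.*

*Proof.* By Alexandrov's theorem [9, Section 6.4], a finite convex function has a second-order expansion at almost every point. At such a point, for a unit vector $e$,

$$v\cdot e\le\lambda(b+e)-\lambda(b)\le b\cdot e+\tfrac12+C.$$

So $|v-b|\le b_0:=C+\frac12$, which proves the first claim.

Let $F_T(\beta,b)$ be the free energy for the noise $\beta W$. It is jointly convex in $(\beta,b)$. Put $\nu=1-\alpha_0/2-\alpha/4>0$. By Brownian scaling and the homogeneity of $Q$, the variable $F_T(s^\nu,b)$ has the law of $F_{sT}(1,b/\sqrt s)$. For rational $s>0$, let $T\to\infty$ along the factorials. Then $EF_T(s^\nu,b)/T\to s\lambda(b/\sqrt s)$. By continuity, the function

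$$\Lambda(\beta,b)=\beta^{2a}\lambda(\beta^{-a}b),\qquad a=\frac1{2\nu},\tag{3.8}$$

is convex on $(0,\infty)\times\mathbb R^d$.

Suppose that $b$ is regular and $\Sigma=0$. Near $(1,b)$ we then have

$$\Lambda(\beta,b')=\beta^{2a}(\lambda(b)-v\cdot b)+\beta^a\,v\cdot b'+o(|\beta-1|^2+|b'-b|^2).$$

The quadratic part of this expansion has no term of second order in $b'-b$. It does contain the nonzero mixed term $a(\beta-1)\,v\cdot(b'-b)$. It is therefore not nonnegative, which contradicts convexity. ∎

## 4. Upper bounds for the fluctuations

In Sections 4–6 we assume (1.4) and fix a regular slope $b$. Put $\kappa=H-\frac12\in(0,\frac12)$ and $v_*=\min_i|v_i|$. Then

$$\chi=2\xi-1=\tfrac12+\kappa\xi=\frac{1+\kappa}{2-\kappa},\qquad \tfrac12<\chi<H<H_0 .$$

There is $M>0$ such that

$$0\le\lambda(b+q)-\lambda(b)-v\cdot q\le M|q|^2\qquad\text{for }|q|\le1.\tag{4.1}$$

From now on, $m_0$ is the occupation measure of the line $s\mapsto vs$ on $[0,T]$. Since $Q(s,vs)=C|s|^{2H-2}$, we have $m_0\in\mathcal H$ and $\|m_0\|=CT^H$. Put $Y_T=W(m_0)$. For a path $\omega$, write

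$$z_s=\omega_s-vs,\qquad J(\omega)=\int_0^T|z_s|^{2\kappa}ds.$$

An interval $[k,l]\subset[0,T]$ with integer endpoints is a *detour* if $|z_l-z_k|>v_*(l-k)/3$. Let $K_n$ be the largest number of nonoverlapping detours with lengths in $[n,2n)$. Put $n_0=\lceil T^{\chi-1/2}\rceil$. Lemma A.3 states that on $\mathcal G_T$

$$\|m(\omega)-m_0\|^2\le CJ+C\log^2T\Big(Tn_0+\sum_{n=n_0,2n_0,4n_0,\dots}K_n\,n^{2-\alpha_0}\Big).\tag{4.2}$$

We treat all slopes $b+q$ near $b$, because they are needed in Section 5. Fix $\theta\in(H_0,1)$ and $\delta>0$ with $H+\delta<\theta$. For $\gamma\le\theta$ and $|q|\le1$, put

$$\Theta=\Theta_\gamma(T,q)=T^\gamma+T^\delta\big(T^\chi+T^H|q|^\kappa\big).$$

Then $T^{\chi+\delta}\le\Theta\le3T^\theta$. For every $\Theta'\ge\Theta$,

$$T^{1/2}\big(|q|T+\sqrt{T\Theta'}\big)^\kappa\le T^H|q|^\kappa+\Theta'\Big(\frac{T^\chi}{\Theta'}\Big)^{1-\kappa/2}\le2T^{-3\delta/4}\Theta'.\tag{4.3}$$

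Finally, set $c_0=\alpha_0(\chi-\frac12)/3$ and $c_1=\min(c_0,\delta)/4$.

**Proposition 4.1.** *There is $\eta>0$ such that the following holds uniformly in $|q|\le\eta$. There is a set $\mathcal P$ of paths with*

$$Z_T(b+q;\mathcal P)\le\exp\big(T\lambda(b+q)+Y_T-2\Theta\big)\quad\text{w.o.p.}$$

*such that every $\omega\in\mathcal G_T\setminus\mathcal P$ satisfies*

$$S^2\le CJ+T^{-2c_0}\Theta^2,\tag{4.4}$$

$$S\le T^{-2c_1}\Theta,\qquad\sup_{s\le T}|z_s|\le C\big(|q|T+\sqrt{T\Theta}\big).\tag{4.5}$$

*Proof.* Let $\mathcal P$ be given by Lemma 2.2 for the slope $b+q$, the skeleton family and $\Gamma=T\lambda(b+q)-2\Theta$. Fix $\omega\in\mathcal G_T\setminus\mathcal P$.

*Step 1.* Take integers $0=t_0<\dots<t_k=T$ and put $\Delta_j=z_{t_j}-z_{t_{j-1}}$. Apply (3.5) to the corresponding skeleton of $\omega$, with the slope $b+q$ and with $b_j=b+q_j$, where $|q_j|\le1$. By (4.1), the $j$th term is at most

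$$n_j\lambda(b+q)+Mn_j|q_j|^2-(q_j-q)\cdot\Delta_j+C.$$

For $q_j=q$ it is also at most $n_j\lambda(b+q)+C$. Choose each $q_j$ either equal to $q$ or parallel to $\Delta_j$. Since $\omega\notin\mathcal P$ and $k\le S\sqrt k$, we obtain

$$\sum_{j=1}^k\ \sup_{0\le r\le1}\big((r-|q|)|\Delta_j|-Mn_jr^2\big)^+\le2\Theta+2S\sqrt k\log^2T.\tag{4.6}$$

*Step 2.* Let $r_0=\min(1,v_*/(12M))$ and $\eta=r_0/2$. Taking $r=r_0$ shows that a detour of length $n$ contributes at least $r_0v_*n/12$ to (4.6). If $K_n\ge1$, the endpoints of $K_n$ nonoverlapping detours cut $[0,T]$ into at most $3K_n$ segments. Hence $cK_nn\le2\Theta+CS\sqrt{K_n}\log^2T$, and so

$$K_nn^2\le C(\Theta^2+S^2\log^4T).$$

Insert this into (4.2) and use $Tn_0\le4\Theta^2/n_0$. The result is

$$S^2\le CJ+Cn_0^{-\alpha_0}(\log T)^6(\Theta^2+S^2).$$

Since $n_0^{-\alpha_0}\le T^{-3c_0}$, this proves (4.4) for large $T$.

*Step 3.* Put $\Theta'=\Theta+S\log^2T$. On $\mathcal G_T$ we have $S\le CT^{H_0}\log T$, so $\Theta'\le4T^\theta$. Let $\ell$ be the maximum of $|z_k|$ over the integers $k\le T$. Apply (4.6) to the partition that cuts at a time where the maximum is attained. This gives

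$$(r-|q|)\ell-MTr^2\le4\Theta'\qquad\text{for }0\le r\le1.$$

The choice $r=1$ shows that $\ell<4MT$. If $\ell>8M|q|T$, the choice $r=\ell/(4MT)$ gives $\ell^2\le64MT\Theta'$. Between integer times, $|z_s|\le\ell+\log^2T$. In all cases, therefore,

$$\sup_{s\le T}|z_s|\le C\big(|q|T+\sqrt{T\Theta'}\big).\tag{4.7}$$

*Step 4.* By (4.7) and (4.3), $J^{1/2}\le CT^{-3\delta/4}\Theta'$. Then (4.4) gives

$$S\le CT^{-3\delta/4}(\Theta+S\log^2T)+T^{-c_0}\Theta .$$

Hence $S\le T^{-2c_1}\Theta$ for large $T$. It follows that $\Theta'\le2\Theta$, and (4.7) completes the proof of (4.5). ∎

**Lemma 4.2.** *Let $A$ be the whole path space or the event $\{\omega_T\in C_{\lfloor vT\rfloor}\}$. Put $X=\log Z_T(b+q;A)-Y_T$. If $X\ge T\lambda(b+q)-\Theta$ w.o.p., then $|X-EX|\le T^{-c_1}\Theta$ w.o.p. The implication is uniform in $|q|\le\eta$.*

*Proof.* By Lemma 2.1 and Proposition 4.1, w.o.p. at least half of $Z_T(b+q;A)$ is carried by the deterministic set $A\cap\mathcal G_T\cap\{S\le T^{-2c_1}\Theta\}$. Apply (2.2) to this set with $r=\log T$, and then use (2.3). ∎

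**Theorem 4.3.** *Let $\Theta=\Theta_\chi(T,q)$. Uniformly in $|q|\le\eta$,*

$$|F_T(b+q)-T\lambda(b+q)-Y_T|\le\Theta\quad\text{w.o.p.}$$

*Moreover, $T\lambda_T(b+q)\ge T\lambda(b+q)-2\Theta$ for large $T$.*

*Proof.* We omit the argument $b+q$. Consider the statement

$$F_T-Y_T\ge T\lambda-\Theta_\gamma\quad\text{w.o.p., uniformly in }|q|\le\eta.\tag{4.8}$$

It holds for $\gamma=\theta$, by Theorem 3.2 with a smaller exponent and because $|Y_T|\le T^H\log T$ w.o.p.

*Step 1.* Assume (4.8) and write $\Theta=\Theta_\gamma(T,q)$. By Lemma 4.2,

$$|F_T-Y_T-EF_T|\le T^{-c_1}\Theta\quad\text{w.o.p.}\tag{4.9}$$

Put $\ell=C(|q|T+\sqrt{T\Theta})$. Lemma 2.1, Proposition 4.1 and (4.8), all at time $2T$, show that w.o.p. the hypotheses of Lemma 3.1 hold with $D=\{|y-vT|\le\ell\}$.

Let $m^y$ be the occupation measure of $s\mapsto y+v(s-T)$ on $[T,2T]$. For $|y-vT|\le\ell+\sqrt d$, Lemma A.3 and (4.3) give

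$$\|m^y-m^{vT}\|\le CT^{1/2}\ell^\kappa\le CT^{-3\delta/4}\Theta.$$

By (4.9) and stationarity, w.o.p. all these lattice points satisfy

$$F^y\le EF_T+W(m^y)+T^{-c_1}\Theta\le EF_T+W(m^{vT})+2T^{-c_1}\Theta.$$

Since $W(m^{vT})$ is centered, Lemma 3.1 and (2.3) yield

$$EF_{2T}\le2EF_T+3T^{-c_1}\Theta.$$

*Step 2.* We have $\Theta_\gamma(2^jT,q)\le2^{j\theta}\Theta_\gamma(T,q)$. Summing the last inequality over the times $2^jT$ gives $EF_T\ge T\lambda-CT^{-c_1}\Theta$. Together with (4.9), this proves (4.8) with $\gamma-c_1/2$ in place of $\gamma$. After finitely many repetitions we reach (4.8) with $\gamma=\chi$.

*Step 3.* Now let $\Theta=\Theta_\chi$. As in Lemma 4.2, w.o.p. half of $Z_T$ is carried by $\mathcal G_T\cap\{S\le T^{-2c_1}\Theta\}$. Then (3.6) gives $F_T-Y_T\le T\lambda_T+\Theta$ w.o.p. Since $\lambda_T\le\lambda$, this is the required upper bound. Comparing it with (4.8) gives the last claim. ∎

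## 5. Lower bound for the wandering of the polymer

We first show that the polymer can be steered at a quadratic cost. This replaces the missing shear invariance.

**Lemma 5.1.** *Let $\delta>0$ be small. For $|e|\le1$ and large $n$ there are points $y(n,e)\in\mathbb Z^d$ such that, uniformly in $e$,*

$$y(n,e)=vn+n^{\xi+\delta}(\Sigma e+o(1)),\qquad\phi(n,y(n,e))+b\cdot y(n,e)\ge n\lambda(b)-Cn^{\chi+2\delta}.$$

*Proof.* Put $r=n^{\xi+\delta-1}$, so that $nr^2=n^{\chi+2\delta}$. Then $\Theta_\chi(n,re)\le3n^{\chi+(1+\kappa)\delta}=o(nr^2)$. By Theorem 4.3 there is $y$ with

$$\phi(n,y)+(b+re)\cdot y\ge n\lambda(b+re)-o(nr^2).\tag{5.1}$$

Let $e'$ be a unit vector and $0<\varepsilon<1$. Compare (5.1) with the definition of $\lambda(b+re+\varepsilon re')$, and use the expansion of $\lambda$ at $b$. We get

$$\varepsilon r\,e'\cdot(y-vn)\le nr^2\big(\varepsilon\,e'\cdot\Sigma e+O(\varepsilon^2)+o(1)\big).$$

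As $e'$ and $\varepsilon$ are arbitrary, $y-vn=rn(\Sigma e+o(1))$. By (5.1) and (4.1),

$$\phi(n,y)+b\cdot y\ge n\lambda(b)-re\cdot(y-vn)-o(nr^2)\ge n\lambda(b)-Cnr^2 .\qquad∎$$

For $w\in\mathbb R^d$ and $L>0$, define $\phi^{w,L}(\tau,y)$ in the same way as $\phi(\tau,y)$, but keep only the paths for which

$$\operatorname{Leb}\{s\in[0,\tau-1]:|\omega_s-w-vs|>L\}\le\tau/10.$$

**Lemma 5.2.** *Let $\delta>0$ be small and $n$ large. Let $L=n^\xi$ and $\tau\ge n^{1+5\delta}$. Then, for all $w$ and $y$,*

$$\phi^{w,L}(\tau,y)+b\cdot y\le\tau\lambda(b)-n^\chi.$$

*Proof.* We may assume that the left side is finite. By Proposition 3.4 there is a unit vector $e$ with $\Sigma e\ne0$. Put $y_\pm=y(n,\pm e)$. Then $|y_+-y_-|\ge4L$ for large $n$.

We bound $\mathcal Z(0,0;2n+\tau-1,y_++y_-+y)$ from below in two ways, using (3.1) twice in each. In the first, the path makes the displacement $y_+$ in time $n$. It then makes the displacement $y$ in time $\tau$, under the translated tube restriction, and finally the displacement $y_-$ in time $n$. In the second, $y_+$ and $y_-$ are exchanged.

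Let $X_+$ and $X_-$ be the logarithms of the two lower bounds. They have the same mean, and $\max(X_+,X_-)=\frac12(X_++X_-)+\frac12|X_+-X_-|$. Hence

$$\phi(2n+\tau,y_++y_-+y)\ge\phi(n,y_+)+\phi(n,y_-)+\phi^{w,L}(\tau,y)+\tfrac12E|X_+-X_-|.$$

By the definition of $\lambda$ and Lemma 5.1,

$$\phi^{w,L}(\tau,y)+b\cdot y\le\tau\lambda(b)+Cn^{\chi+2\delta}-\tfrac12E|X_+-X_-|.\tag{5.2}$$

Choose smooth functions $\varphi,\psi$ with values in $[0,1]$. Let $\varphi$ equal $1$ on $[0.1,0.9]$ and vanish outside $[0.05,0.95]$. Let $\psi$ equal $1$ on the unit ball and vanish outside the ball of radius $2$. Put

$$g(s,x)=\varphi\Big(\frac{s-n}\tau\Big)\,\psi\Big(\frac{x-y_+-w-v(s-n)}L\Big).$$

A shift by $h_g$ affects only the middle factors of $X_\pm$. The integral $\int g(s,\omega_s)ds$ is at least $0.7\tau$ for the paths counted in $X_+$. It is at most $0.1\tau$ for those counted in $X_-$.

Let $G=W(h_g)/\|h_g\|$, and fix the part of the noise that is independent of $G$. Then $X_+-X_-$ is an increasing function of $G$, with slope at least $0.6\tau/\|h_g\|$. Replacing $G$ by $-G$ preserves the law of the noise. With Lemma A.4, this gives

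$$E|X_+-X_-|\ge\frac{0.6\,\tau\,E|G|}{\|h_g\|}\ge c\,\tau^{1/2}L^\kappa=c\,(\tau/n)^{1/2}n^\chi\ge c\,n^{\chi+5\delta/2}.$$

The lemma now follows from (5.2). ∎

**Theorem 5.3.** *For every $\varepsilon>0$ there is $\varepsilon'>0$ such that*

$$Z_T\big(b;\mathcal G_T\cap\{J\le T^{2\chi-\varepsilon}\}\big)\le\exp\big(T\lambda(b)+Y_T-T^{\chi+\varepsilon'}\big)\quad\text{w.o.p.}$$

*Proof.* We may take $\varepsilon$ small, and in particular $\varepsilon<c_0$. Put

$$a=\frac\varepsilon{10},\qquad\varepsilon'=\frac{a(1-\chi)}2,\qquad\tau=\lceil T^{1-a}\rceil,\qquad n=\lceil T^{1-a-\varepsilon'}\rceil,\qquad L=n^\xi.$$

*Step 1.* Apply Proposition 4.1 with $q=0$, $\gamma=\chi+\varepsilon'$ and $\delta\le\varepsilon'$. The exceptional set $\mathcal P$ has weight at most $\exp(T\lambda(b)+Y_T-2T^{\chi+\varepsilon'})$ w.o.p.

Let $\omega\in\mathcal G_T\setminus\mathcal P$ satisfy $J\le T^{2\chi-\varepsilon}$. By (4.4), $S\le CT^{\chi-\varepsilon/2}$. Moreover, since $2\chi=1+2\kappa\xi$ and $2\kappa\xi<1$,

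$$\operatorname{Leb}\{s\le T:|z_s|>L\}\le JL^{-2\kappa}\le T^{1-\varepsilon+2a}\le\tau/10.$$

*Step 2.* Let $k=\lceil T/\tau\rceil$ and $t_j=j\tau$ for $j<k$. Consider the skeleton events with these times, intersected with the event $\operatorname{Leb}\{s\le T:|z_s|>L\}\le\tau/10$. For such a set $A$, the bound (3.4) holds with $\phi$ replaced by $\phi^{w_j,L}$ in the first $k-1$ terms, where $w_j=v(t_{j-1}+1)-x_j$. By Lemma 5.2,

$$E\log Z_T(b;A)\le T\lambda(b)-(k-1)n^\chi+Ck.$$

Here $(k-1)n^\chi\ge c\,T^{\chi+(2-\chi)\varepsilon'}$, which is much larger than $T^{\chi+\varepsilon'}$. For the paths of Step 1 we also have $S\sqrt k\log^2T\le T^\chi$. So Lemma 2.2, with $\Gamma=T\lambda(b)-2T^{\chi+\varepsilon'}$, applies to all of them. Their weight is at most $e^{\Gamma+Y_T}$ w.o.p. Adding the weight of $\mathcal P$ completes the proof. ∎

Steering also allows us to prescribe the endpoint.

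**Proposition 5.4.** *Suppose that $\Sigma$ is invertible. For every $\varepsilon>0$,*

$$\log Z_T(b;\omega_T\in C_{\lfloor vT\rfloor})\ge T\lambda(b)+Y_T-T^{\chi+\varepsilon}\quad\text{w.o.p.}$$

*Proof.* Let $\delta>0$ be small. Choose $c>0$ so that $\{\Sigma e:|e|\le1\}$ contains the ball of radius $3c$. Suppose that $|y-vT|\le cT^{\xi+\delta}$, and put $n=\lfloor T/2\rfloor$. Pick $|e|\le1$ with $n^{\xi+\delta}\Sigma e=y-vT$. By Lemma 5.1, the point $y'=y-y(n,e)$ satisfies $|y'-v(T-n)|\le c(T-n)^{\xi+\delta}$ once $T$ exceeds some $T_0\ge4$.

Repeat this with $(T-n,y')$ until the remaining time is at most $T_0$. Only finitely many final pairs are possible, and $\phi$ is finite at each of them. The costs of the successive steps decrease geometrically. So (3.2) gives $\phi(T,y)+b\cdot y\ge T\lambda(b)-CT^{\chi+2\delta}$.

Let $X$ be as in Lemma 4.2, with $q=0$ and $A=\{\omega_T\in C_{\lfloor vT\rfloor}\}$. As $\delta$ above is arbitrary, (3.3) shows that $EX\ge T\lambda(b)-T^{\chi+o(1)}$. The proof of (3.7) applies to $X$, so $X\ge T\lambda(b)-\Theta_\theta$ w.o.p. If $X\ge T\lambda(b)-\Theta_\gamma$ w.o.p., then Lemma 4.2 and the bound on $EX$ give the same statement for $\gamma-c_1/2$. Finitely many repetitions reach $\gamma=\chi$. Since the $\delta$ in $\Theta_\chi$ is also arbitrary, the proposition follows. ∎

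## 6. Long-time behavior of the solution

We can now prove the main result. Recall that almost every slope with $\min_i|b_i|>b_0$ is regular. In this section $t$ is real, and

$$Y_t=\int_0^t\dot W(s,-vs)\,ds.$$

A direct computation of the covariance shows that $Y/\sigma$ is a standard fractional Brownian motion of index $H$, where

$$\sigma^2=\frac{c_H}{H(2H-1)}\prod_{i=1}^d|v_i|^{2H_i-2}.$$

**Theorem 6.1.** *Assume (1.4), and let $b$ be a regular slope. Let $f$ be measurable and satisfy one of the following conditions, for some constants $c,C>0$:*

*(a) $c\,e^{b\cdot x}\le f(x)\le Ce^{b\cdot x}$ for all $x$;*

*(b) $0\le f(x)\le Ce^{b\cdot x}$ for all $x$, $f\ge c$ on some ball, and $\Sigma$ is invertible. The last requirement is automatic if $d=1$.*

*Define $\mathcal R_t$ by (1.6), and $\xi,\chi$ by (1.5). Then, for every $\varepsilon>0$ and every $N$, as $t\to\infty$,*

$$P(|\mathcal R_t|>t^{\chi+\varepsilon})=O(t^{-N}),\tag{6.1}$$

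$$\operatorname{Var}\mathcal R_t=t^{2\chi+o(1)},\tag{6.2}$$

$$E\,\mu_{t,-vt}\Big(t^{\xi-\varepsilon}\le\sup_{s\le t}|B_s-vs|\le t^{\xi+\varepsilon}\Big)=1-O(t^{-N}).\tag{6.3}$$

*Proof.* *Step 1.* Replace $\dot W(s,y)$ by $\dot W(t-s,y-vt)$, which has the same law. Then $Y_t$ becomes the integral of the noise along $s\mapsto vs$, in agreement with Section 4. Also $e^{b\cdot vt}u(t,-vt)$ becomes

$$\hat Z=E^B\big[e^{V_{[0,t]}+b\cdot B_t}\hat f(B_t-vt)\big],\qquad\hat f(x)=f(x)e^{-b\cdot x}\le C.$$

Thus $\mathcal R_t=\log\hat Z-t\lambda(b)-Y_t$. Write $\mu$ for the polymer measure.

Put $T=\lfloor t\rfloor-1$. Then $\hat Z=\int U(\omega_T)\,Z_T(b;d\omega)$, where

$$U(y)=E^{T,y}\big[e^{V_{[T,t]}+b\cdot(B_t-y)}\hat f(B_t-vt)\big].$$

By Lemma A.1, there is a variable $\Xi'\ge1$, with moments bounded uniformly in $t$, such that $\zeta_2$ and $\zeta_{-1}$ at $(T,y;t,y')$ are at most $\Xi'(1+|y|+|y'|)$. Hence

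$$\frac c{\Xi'(1+|y|)}\le U(y)\le C\,\Xi'(1+|y|).$$

The upper bound holds for all $y$. The lower bound holds for all $y$ in case (a), and for $y\in C_{\lfloor vT\rfloor}$ in case (b).

Now use Lemma 2.1 and Theorem 4.3 with $q=0$, together with Proposition 5.4 in case (b). For every $\delta>0$ we obtain

$$|\log\hat Z-T\lambda(b)-Y_T|\le T^{\chi+\delta}\quad\text{w.o.p.}\tag{6.4}$$

Since $Y_t-Y_T$ is Gaussian with bounded variance, (6.1) follows. The proof of Lemma 2.1(i) also gives $|\log\hat Z|\le CT\log(T\Xi_*\Xi')$. So all moments of $\mathcal R_t$ grow at most polynomially, and (6.1) implies $E\mathcal R_t^2\le t^{2\chi+o(1)}$.

*Step 2.* By Lemma 2.1, $\mu(\mathcal G_T^c)\le2e^{-(\log^2T)/3}$ w.o.p. By (6.4), w.o.p. every $A\subset\mathcal G_T$ satisfies

$$\mu(A)\le T^CZ_T(b;A)\exp\big(-T\lambda(b)-Y_T+T^{\chi+\delta}\big).$$

Apply this to the set $\mathcal P$ of Proposition 4.1, with $q=0$ and $\gamma=\chi$, and to the set in Theorem 5.3. Take $\delta<\min(\varepsilon,\varepsilon')$. We conclude that, outside an event of $E\mu$-probability $O(t^{-N})$,

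$$\sup_{s\le T}|z_s|\le T^{\xi+\varepsilon}\qquad\text{and}\qquad J\ge T^{2\chi-\varepsilon}.\tag{6.5}$$

The second bound implies $\sup_{s\le T}|z_s|\ge T^{\xi-\varepsilon/(2\kappa)}$.

It remains to control the interval $[T,t]$. By the Cauchy–Schwarz inequality, the paths with $\sup_{T\le s\le t}|B_s-y|>T^\xi$ contribute at most $C\Xi'(1+|y|)e^{-cT^{2\xi}}$ to $U(y)$. This is negligible by (6.4) and Theorem 4.3, because $2\xi>1>\chi+\delta$. As $\varepsilon$ is arbitrary, (6.3) follows.

*Step 3.* Let $\varepsilon$ be small and put $L=t^{\xi-\varepsilon/\kappa}$. Under (6.5), the times with $|z_s|\le2L$ contribute at most $2t^{2\chi-2\varepsilon}\le J/2$ to $J$. Therefore

$$\operatorname{Leb}\{s\le T:|z_s|>2L\}\ge\frac{J/2}{T^{2\kappa(\xi+\varepsilon)}}\ge c\,t^{1-2\varepsilon}.$$

Let $g(s,x)=\varphi(s/t)\psi((x-vs)/L)$. Here $\psi$ is as in Lemma 5.2, and $\varphi\in C_c^\infty(\mathbb R)$ now equals $1$ on $[0,1]$. Since $g(s,vs)=1$ on $[0,t]$, Gaussian integration by parts gives

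$$E[\mathcal R_tW(h_g)]=E\int\mu(d\omega)\int_0^t\big(g(s,\omega_s)-1\big)ds\le-c\,t^{1-2\varepsilon}.$$

By Lemma A.4, $\|h_g\|^2\le CtL^{-2\kappa}=Ct^{2-2\chi+2\varepsilon}$. The Cauchy–Schwarz inequality yields $\operatorname{Var}\mathcal R_t\ge c\,t^{2\chi-6\varepsilon}$. With Step 1, this proves (6.2). ∎

**Corollary 6.2.** *Under the assumptions of Theorem 6.1, $\operatorname{Var}\log u(t,-vt)\sim\sigma^2t^{2H}$. As $t\to\infty$, the processes*

$$t^{-H}\big(\log u(ts,-vts)-(\lambda(b)-b\cdot v)ts\big),\qquad s>0,$$

*converge to $(Y_s)_{s>0}$ in the sense of finite-dimensional distributions. In case (a), in the same sense and jointly in $(s,x)$,*

$$t^{-H}\big(\log u(ts,tx)-t(b\cdot x+\lambda(b)s)\big)\ \Longrightarrow\ \int_0^s\dot W(r,x+v(s-r))\,dr.$$

*In particular, in case (a), $t^{-H}(\log u(t,0)-\lambda(b)t)$ converges in law to $N(0,\sigma^2)$.*

*Proof.* We have $E\mathcal R_t^2=o(t^{2H})$ because $\chi<H$. This gives the first two claims. In case (a), the estimates depend on $f$ only through $c$ and $C$. Translating in space therefore gives, uniformly in $x$,

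$$\log u(t,x)=b\cdot x+\lambda(b)t+\int_0^t\dot W(r,x+v(t-r))\,dr+o_{L^2}(t^H).$$

Since $Q$ is homogeneous of degree $2H-2$, the field of line integrals is self-similar with index $H$. ∎

**Remark 6.3.** By (6.1) and the Borel–Cantelli lemma, (1.6) is also an almost sure invariance principle along integer times. For $d=1$, case (b) covers every bounded, compactly supported $f\ge0$ that is bounded below on an interval. The velocities $v$ to which it applies form a set of positive measure, since $\lambda''>0$ at regular slopes.

**Remark 6.4.** The proofs are unchanged if $\dot W$ is replaced by $\beta\dot W$ with any $\beta>0$. By (3.8), the threshold $b_0$ then becomes $\beta^{1/(2\nu)}b_0$, which tends to zero with $\beta$. The threshold serves only to ensure that no coordinate of $v$ vanishes. We have not been able to show that it can be taken equal to zero.

## 7. The case $b=0$

At slope zero the polymer has no mean velocity, and the argument of Section 4 does not apply. We can still prove superdiffusivity under the sole condition (1.2). Put

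$$\xi_0=\frac{H_0}{d+1-H_1-\dots-H_d}=\frac{2H_0}{2+\alpha}\in\Big(\frac12,1\Big).$$

**Theorem 7.1.** *Assume (1.2), and let $f$ be bounded between two positive constants. For every $\varepsilon>0$,*

$$\lim_{t\to\infty}E\,\mu_{t,0}\Big(\sup_{s\le t}|B_s|\le t^{\xi_0-\varepsilon}\Big)=0.$$

*Proof.* Reverse time as before. We may assume $\varepsilon<\xi_0$. Put $L=\lceil t^{\xi_0-\varepsilon}\rceil$ and $x_j=(4jL,0,\dots,0)$, and define

$$X_j=\log\int_{|x-x_j|\le L}E^{L,x}\Big[e^{V_{[L,t]}};\ \sup_{L\le s\le t}|B_s-x_j|\le L\Big]dx.$$

The sequence $(X_j)_{j\in\mathbb Z}$ is stationary. Fix $N\ge1$. On the event $\{\Xi_*\le t\}$, bound the first $L$ unit steps as in Lemma 2.1. The paths with $\sup_{s\le t}|B_s|\le L$ then have weight at most $e^{X_0+CL\log t}$. The total weight is at least $e^{X_j-C_NL\log t}$ for each $|j|\le N$. So the polymer probability in the theorem is at most $e^{-L}$, unless $\Xi_*>t$ or

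$$X_0\ge\max_{0<|j|\le N}X_j-L\log^2t.\tag{7.1}$$

Let $g(s,x)=\varphi(s/t)\psi(x/L)$, with $\varphi$ and $\psi$ as in Step 3 of Theorem 6.1. Put $a=2L(\log^2t)/(t-L)$. The shift by $ah_g$ raises $X_0$ by $2L\log^2t$ and leaves the other $X_j$ unchanged. By Lemma A.4,

$$\|ah_g\|^2\le CL^{2+\alpha}t^{-2H_0}\log^4t\longrightarrow0.$$

Hence the probability of (7.1) is at most

$$P(X_0>X_j\text{ for all }0<|j|\le N)+o(1).$$

The translates of the last event by $0,1,\dots,N$ are disjoint, so its probability is at most $1/(N+1)$. Let $t\to\infty$ and then $N\to\infty$. ∎

## Appendix

**Lemma A.1.** *Let $1\le t-s\le2$. Under the Brownian bridge from $(s,x)$ to $(t,y)$, each exponential moment of $\|m_{[s,t]}\|^2$ is bounded uniformly in $s,t,x,y$. For every $\beta\in\mathbb R$, the field $\zeta_\beta$ has a version that is continuous in $(x,y)$. Each moment of its supremum over a pair of unit cubes is bounded uniformly in $s$, $t$ and the cubes.*

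*Proof.* Take $s=0$. Write the bridge as $\omega+\ell$, where $\omega$ is a bridge from $0$ to $0$ and $\ell$ is affine.

We have $|x|^{-\alpha_i}=C\int_0^\infty e^{-rx^2}r^{\alpha_i/2-1}dr$. For a centered Gaussian vector $(G_j)$ and $r_j\ge0$, the mean of $\exp(-\sum_jr_j(G_j+a_j)^2)$ is largest at $a=0$, as its Fourier representation shows. Hence every moment of $\|m_{[0,t]}(\omega+\ell)\|^2$ is at most the corresponding moment for $\ell=0$.

On $[0,t/2]$ the law of $\omega$ has density at most $2^{d/2}$ with respect to Wiener measure. The same holds for the other half after time reversal. So (2.1) and the Cauchy–Schwarz inequality prove the first claim. In particular, all moments of $e^{\beta V_{[0,t]}(\omega+\ell)}$, taken over both the noise and the bridge, are uniformly bounded.

Let $\ell'$ be another affine function with $\sup|\ell-\ell'|\le r$. The increment $\omega_a-\omega_{a'}$ has variance $\varsigma=|a-a'|(1-|a-a'|/t)$ in each coordinate. Take the Fourier transform in space and use $|e^{ik\cdot\ell}-e^{ik\cdot\ell'}|\le2(|k|r)^\varepsilon$. This gives

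$$\begin{aligned}E^\omega\|m_{[0,t]}(\omega+\ell)-m_{[0,t]}(\omega+\ell')\|^2&\le Cr^{2\varepsilon}\iint|a-a'|^{-\alpha_0}\int e^{-\varsigma|k|^2/2}|k|^{2\varepsilon}\prod_{i=1}^d|k_i|^{\alpha_i-1}dk\,da\,da'\\&=Cr^{2\varepsilon}\iint|a-a'|^{-\alpha_0}\varsigma^{-\alpha/2-\varepsilon}\,da\,da'.\end{aligned}$$

By (1.2), this is at most $Cr^{2\varepsilon}$ for small $\varepsilon$.

Write $V,V'$ for the functionals of $\omega+\ell$ and $\omega+\ell'$, and $\zeta_\beta,\zeta'_\beta$ for the corresponding values of the field. Then

$$|\zeta_\beta-\zeta'_\beta|\le|\beta|\,\big(E^\omega|V-V'|^2\big)^{1/2}\big(E^\omega(e^{\beta V}+e^{\beta V'})^2\big)^{1/2}.$$

Since $V-V'$ is Gaussian given $\omega$, the inequalities of Hölder and Minkowski give $\|\zeta_\beta-\zeta'_\beta\|_{L^p}\le C_pr^\varepsilon$ for every $p$. Kolmogorov's criterion completes the proof. ∎

**Lemma A.2.** *Let $I_k=[k,k+1]$. For a path of finite energy,*

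$$\langle m_{I_k}(\omega),m_{I_l}(\omega)\rangle\le C(1+|k-l|)^{-\alpha_0}\|m_{I_k}(\omega)\|\,\|m_{I_l}(\omega)\|.$$

*Consequently $\|m(\omega)\|\le CT^{H_0}\log T$ on $\mathcal G_T$.*

*Proof.* For $|k-l|\le1$ this is the Cauchy–Schwarz inequality. Otherwise, bound the time factor of $Q$ by $(|k-l|-1)^{-\alpha_0}$. Then apply the Cauchy–Schwarz inequality to the positive definite kernel $\prod_i|x_i|^{-\alpha_i}$, and use $|t-s|^{-\alpha_0}\ge1$ on $I_k\times I_k$ and on $I_l\times I_l$. Summing over $k$ and $l$ gives the last claim. ∎

**Lemma A.3.** *In the setting of Section 4, inequality (4.2) holds on $\mathcal G_T$. If $z$ is constant, then $\|m(\omega)-m_0\|^2\le CT|z|^{2\kappa}$.*

*Proof.* For $s<t$, put $r=t-s$ and $Q_r(x)=Q(r,vr+x)$. Then $\|m(\omega)-m_0\|^2=2\iint_{s<t}D(s,t)\,ds\,dt$, where

$$D(s,t)=Q_r(z_t-z_s)-Q_r(z_t)-Q_r(-z_s)+Q_r(0).$$

On the ball $|x|\le v_*r/2$, every coordinate of $vr+x$ has modulus at least $v_*r/2$. So on this ball $Q_r\le Cr^{2H-2}$ and $|\nabla^2Q_r|\le Cr^{2H-4}$. We distinguish three kinds of pairs $(s,t)$.

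If $|z_s|+|z_t|\le v_*r/2$, then $|D|\le C(|z_s|^2+|z_t|^2)r^{2H-4}$. Integrating over $r$ shows that these pairs contribute at most $CJ$.

For the other pairs, $r\le C\max(|z_s|,|z_t|)$ and $D\le Q_r(z_t-z_s)+Q_r(0)$. The term $Q_r(0)=Cr^{2H-2}$ contributes at most $CJ$, because $H>\frac12$. So does $Q_r(z_t-z_s)$ on the pairs with $|z_t-z_s|\le v_*r/2$. This already proves the claim for constant $z$.

It remains to integrate $Q(t-s,\omega_t-\omega_s)$ over the pairs with $|z_t-z_s|>v_*r/2$. By Lemma A.2, a square $I_k\times I_l$ contributes at most $C(1+l-k)^{-\alpha_0}\log^2T$. The squares with $l-k\le n_0+1$ therefore contribute at most $CTn_0\log^2T$.

Suppose that $l-k>n_0+1$ and that $I_k\times I_l$ contains one of the remaining pairs. On $\mathcal G_T$, the difference $z_t-z_s$ is within $2\log^2T$ of a convex combination of the four differences $z_{l'}-z_{k'}$, with $k'\in\{k,k+1\}$ and $l'\in\{l,l+1\}$. For large $T$, one of the intervals $[k',l']$ is therefore a detour. Its length lies in $[n,2n)$ for some $n=2^jn_0$.

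Every detour with length in $[n,2n)$ overlaps a member of a maximal nonoverlapping family of $K_n$ such detours. So at most $CK_nn^2$ squares correspond to this value of $n$. Each contributes at most $Cn^{-\alpha_0}\log^2T$, and (4.2) follows. ∎

**Lemma A.4.** *Let $\varphi\in C_c^\infty(\mathbb R)$, $\psi\in C_c^\infty(\mathbb R^d)$ and $1\le L\le\tau$. Let $g$ be a translate of $\varphi(s/\tau)\psi((x-vs)/L)$. Then*

$$\|h_g\|^2\le C\tau L^\alpha\Big(\frac1\tau+\frac{|v|}L\Big)^{1-\alpha_0}.$$

*In particular, $\|h_g\|^2\le C\tau L^{1-2H}$ for fixed $v$, and $\|h_g\|^2\le C\tau^{\alpha_0}L^\alpha$ if $v=0$.*

*Proof.* The spectral density of $Q$ is $C\prod_{i=0}^d|k_i|^{\alpha_i-1}$. Therefore

$$\|h_g\|^2=C\int|\hat g(k_0,k)|^2\prod_{i=0}^d|k_i|^{1-\alpha_i}\,dk_0\,dk.$$

Here $|\hat g(k_0,k)|=\tau L^d|\hat\varphi(\tau(k_0+v\cdot k))|\,|\hat\psi(Lk)|$. The change of variables $k_0'=\tau(k_0+v\cdot k)$, $k'=Lk$ gives the bound. ∎
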